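\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Recurrent geodesic flows without closed geodesics]{On the absence of closed geodesics\\ on non-compact manifolds\\ with recurrent geodesic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in every dimension larger than three, a complete real-analytic Riemannian manifold of bounded curvature on which almost every geodesic is bounded and no geodesic is closed. Thus Poincar\'e recurrence, which is the dynamical consequence of the volume assumption in a well-known question of Bangert, does not force the existence of a closed geodesic. In every dimension $n>4$, we also construct a complete metric on $\R^n$ with an open set of bounded geodesics and no closed one, and an infinite cyclic cover of a manifold of finite volume on which almost every geodesic is recurrent and none is bounded.
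\end{abstract}

\maketitle

\section{Introduction}

A closed Riemannian manifold of dimension at least two always carries a closed geodesic, and is expected to carry infinitely many. Gromoll and Meyer \cite{GM} proved that this is so when the manifold is simply connected and the Betti numbers of its free loop space form an unbounded sequence. The basic examples not covered by their criterion, the spheres and the projective spaces, are treated in the recent preprints \cite{OA,CDZ}.

Without compactness, even one closed geodesic may be missing. A warped product $\R\times N$ with strictly increasing warping function has none, whatever the topology of $N$. In this example every geodesic runs off to infinity, and the known existence theorems exclude such behavior in two ways. The first is to control the geometry of the ends. Thorbergsson \cite{Tho} and Benci and Giannoni \cite{BG} did so with curvature assumptions. Asselle and Mazzucchelli \cite{AM} extended the Gromoll--Meyer theorem to complete manifolds without close conjugate points at infinity, and Dey \cite{Dey} found closed geodesics on a large class of manifolds with locally convex ends. The second way is to assume that the volume is finite. For surfaces this suffices, by the work of Thorbergsson \cite{Tho} and Bangert \cite{Ban}. Bangert asked whether it suffices in higher dimension, see \cite{BM} and \cite{CLNR}.

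The dynamical reason to expect a positive answer is that, when the volume is finite, almost every geodesic keeps coming back to its initial condition. In this paper we ask whether this property, or even a much stronger one, can produce a closed geodesic by itself. Throughout, geodesics have unit speed and are defined on $\R$. We identify a geodesic $\gamma$ with the point $\dot\gamma(0)$ of the unit tangent bundle $SM$, and ``almost every'' refers to the Liouville measure.

\begin{defn}
A geodesic $\gamma$ of a complete Riemannian manifold is \textbf{bounded} when its image is relatively compact. It is \textbf{recurrent} when $\dot\gamma(0)$ is an accumulation point of $\dot\gamma(t)$ both as $t\to+\infty$ and as $t\to-\infty$.
\end{defn}

Almost every bounded geodesic is recurrent (see Lemma~\ref{l:Hopf}). The closest earlier result that we know is due to Bangert and R\"ottgen \cite{BR}, who found a Riemannian $4$-ball with strictly convex boundary that contains a complete geodesic but no closed one. In their example the trapped geodesics form a set of measure zero, so it does not tell whether an abundance of bounded geodesics forces a closed one. Our main result shows that it does not.

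\begin{thm}\label{t:bounded}
Let $N$ be any closed connected real-analytic manifold, possibly a point. The manifold $M=\T^2\times\R^2\times N$ has a complete real-analytic Riemannian metric, with bounded sectional curvature and at most linear volume growth, such that:
\begin{itemize}
\item[(i)] there is no closed geodesic;
\item[(ii)] every geodesic outside a closed hypersurface of $SM$ is bounded.
\end{itemize}
In particular, almost every geodesic is bounded and recurrent.
\end{thm}

This gives examples in every dimension $n\geq4$. For $N=S^2\times S^2$, the free loop space of $M$ has unbounded Betti numbers. Therefore, in the theorems of \cite{AM}, the assumption on conjugate points cannot be traded for bounded curvature together with the boundedness of almost all geodesics.

The proof of Theorem~\ref{t:bounded} relies on the fundamental group of the torus. Nevertheless, the mechanism can be localized and inserted into a contractible manifold.

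\begin{thm}\label{t:open}
Let $Q$ be any connected manifold of dimension at least three. Then $Q\times\R^2$ has a complete smooth Riemannian metric with a non-empty open set of bounded geodesics and without closed geodesics. In particular, this holds for $\R^n$ with $n\geq5$.
\end{thm}

Our last result goes in the opposite direction. Recurrence does not even force the existence of a bounded geodesic, and this happens on a manifold that has finite volume modulo a single isometry.

\begin{thm}\label{t:cover}
For every $n\geq5$ there is a complete real-analytic Riemannian $n$-manifold, with finite volume and bounded sectional curvature, that has an infinite cyclic cover on which almost every geodesic is recurrent and no geodesic is bounded. In particular, this cover has no closed geodesic.
\end{thm}

We stress that we do not settle Bangert's question. The manifolds without closed geodesics constructed here have infinite volume, and this is inherent in our arguments, which use non-compact groups of symmetries. We also do not know whether there is a three-dimensional example with properties (i) and (ii).

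The three proofs follow the same plan. We let the metric expand along a height function, except on a bundle of tori, which is allowed to shrink. The geodesics with no momentum along the shrinking directions cannot close up, by the convexity argument of Bishop and O'Neill \cite{BO}. The remaining ones are confined in height, but are forced to drift in a direction that contains no element of the fundamental group.

In Theorems~\ref{t:bounded} and~\ref{t:open}, this direction is the center of the Heisenberg group, placed irrationally with respect to a lattice. The behavior of geodesics in Heisenberg groups is classical \cite{Ebe}. Irrational directions were used to avoid periodic orbits by Zehnder \cite{Zeh} and Herman \cite{Her} for non-exact symplectic forms, and by Bangert and R\"ottgen \cite{BR} on a single torus. In Theorem~\ref{t:cover} we use the homogeneous geometry $\mathrm F^4$ (see \cite{Wal}), and the drift is along horocycles. The role of the horocycle flow as a source of Hamiltonian systems without periodic orbits was pointed out by Ginzburg \cite{Gin}.

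\section{Preliminaries}

\subsection{The height function}

All our metrics have the form $g=\diff r^2+g_r$ on a product $\R\times Y$, where $g_r$ is a smooth family of Riemannian metrics on $Y$. Along a geodesic $\gamma(t)=(r(t),q(t))$, the Euler--Lagrange equation for the height $r$ reads
\begin{align}\label{e:height}
\ddot r=\tfrac12(\partial_r g_r)(\dot q,\dot q).
\end{align}
We fix once and for all the function
\[
a(r):=2+\tanh r,
\]
which satisfies $1<a<3$ and $0<a'\leq1$. Suppose that, on some open set, $g_r=a^2g'+c^2g''$, where $c$ is a positive function and $g',g''$ are positive semi-definite and independent of $r$. If we set $V:=c^2g''(\dot q,\dot q)\in[0,1]$, equation~\eqref{e:height} becomes
\begin{align}\label{e:height2}
\ddot r=\frac{a'}{a}\,(1-\dot r^2-V)+\frac{\partial_rc}{c}\,V.
\end{align}

\begin{lem}\label{l:escape}
If a geodesic satisfies~\eqref{e:height2} for all $t\geq0$, with $\partial_rc/c$ bounded along it and $V(t)\to0$ as $t\to+\infty$, then its height is unbounded.
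\end{lem}

\begin{proof}
Assume that $r$ is bounded, so that $a'/a\geq2\delta$ along the geodesic for some $\delta>0$. For all large $t$, we have $\ddot r\geq\delta$ whenever $|\dot r|\leq1/2$. Hence $\dot r$ can cross the interval $[-1/2,1/2]$ only upward, and does so in finite time. It follows that $|\dot r|\geq1/2$ for all large $t$, which is incompatible with the boundedness of $r$.
\end{proof}

To bound curvatures, we use the following consequence of the Koszul formula. Suppose that a Riemannian manifold is covered by local orthonormal frames $(e_i)$ such that the functions $g([e_i,e_j],e_k)$ and their first derivatives along the frame are uniformly bounded. Then the sectional curvature is bounded.

\subsection{Heisenberg metrics on an irrational torus}

Consider the lattice
\[
L:=\Z(1,0)\oplus\Z(\sqrt2,1)\subset\R^2.
\]
We write $\T^2=\R^2/L$, and denote by $(y,z)$ the coordinates of $\R^2$. The only property of $L$ that matters is that it contains no non-zero vector with $y=0$.

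Let $(B,g_B)$ be a Riemannian manifold, not necessarily complete, and let $a,c$ be positive smooth functions on $B$. On $B\times\R\times\T^2$, with $x$ the coordinate of the factor $\R$, we consider the metric
\begin{align}\label{e:Heisenberg}
g=g_B+a^2(\diff x^2+\diff y^2)+c^2(\diff z-x\,\diff y)^2.
\end{align}
The momenta conjugate to $x,y,z$ are
\[
p_x=a^2\dot x,\qquad p_y=a^2\dot y-x\,p_z,\qquad p_z=c^2(\dot z-x\dot y).
\]
Since $a$ and $c$ do not depend on $x,y,z$, the corresponding Euler--Lagrange equations are
\begin{align}\label{e:EL}
\dot p_x=-p_z\,\dot y,\qquad \dot p_y=0,\qquad \dot p_z=0.
\end{align}
The unit speed condition gives
\begin{align}\label{e:confinement}
|p_z|\leq c,\qquad |p_y+x\,p_z|\leq a.
\end{align}

\begin{lem}\label{l:Heisenberg}
A geodesic of the metric~\eqref{e:Heisenberg} with $p_z\neq0$ is not closed.
\end{lem}

\begin{proof}
Assume that such a geodesic has period $T>0$, and set
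\[
(\Delta y,\Delta z):=\int_0^T(\dot y,\dot z)\,\diff t\in L.
\]
The function $p_x$ is $T$-periodic, so the first equation in~\eqref{e:EL} implies $p_z\,\Delta y=0$. Hence $\Delta y=0$, and our choice of $L$ forces $\Delta z=0$ as well. On the other hand, $p_y$ and $p_z$ are constant, and therefore
\[
p_y\,\Delta y+p_z\,\Delta z=\int_0^T\big(a^2\dot y^2+c^{-2}p_z^2\big)\,\diff t>0.
\]
This is a contradiction.
\end{proof}

\subsection{Recurrence}

The next lemma is a standard consequence of the Hopf decomposition.

\begin{lem}\label{l:Hopf}
Let $M$ be a complete Riemannian manifold, and let $\mathcal R\subset SM$ be the set of geodesics that meet some compact subset of $M$ for an unbounded set of times. Then almost every geodesic in $\mathcal R$ is recurrent.
\end{lem}

\begin{proof}
The time-one map $\phi$ of the geodesic flow preserves the Liouville measure $\mu$. Up to a null set, $SM$ is the union of a conservative part, in which almost every point is recurrent, and of the pairwise disjoint iterates $\phi^j(W)$, $j\in\Z$, of a measurable set $W$; see \cite[Section~1.1]{Aar}. For every compact set $K\subset SM$ we have
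\[
\int_W\#\{j\in\Z\,|\,\phi^j(v)\in K\}\,\diff\mu(v)=\sum_{j\in\Z}\mu(\phi^j(W)\cap K)\leq\mu(K)<\infty.
\]
Letting $K$ run over an exhaustion of $SM$, we conclude that $\mathcal R\cap W$ is a null set. Since $\mathcal R$ is invariant, it lies in the conservative part up to a null set.
\end{proof}

\subsection{A normal subgroup without parabolic elements}\label{ss:group}

Let $\Hy$ be the upper half-plane, with coordinate $\tau=\xi+i\eta$ and metric $g_{\Hy}=(\diff\xi^2+\diff\eta^2)/\eta^2$. We denote by $\Gamma_0\subset\SL_2(\Z)$ the group generated by
\[
A_1=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
A_2=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
We recall some classical facts. The group $\Gamma_0$ is free on these generators and has finite index in $\SL_2(\Z)$. It acts freely on $\Hy$, and the quotient is the thrice-punctured sphere, of area $2\pi$. The stabilizer in $\Gamma_0$ of each point of $\Q\cup\{\infty\}$ is generated by a parabolic element conjugate to $A_1$, $A_2$, or $A_1A_2^{-1}$.

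Let $h:\Gamma_0\to\Z$ be the homomorphism given by $h(A_1)=1$ and $h(A_2)=-1$, and set
\[
\Gamma:=\ker h.
\]
Since $h(A_1A_2^{-1})=2$, the homomorphism $h$ does not vanish on any parabolic element of $\Gamma_0$. The group $\Gamma$ contains the hyperbolic element $C:=A_1A_2$, of trace $6$.

The following lemma expresses the conservativity of the horocycle flow of $\Gamma\backslash\Hy$. Results of this kind are known for normal covers of hyperbolic surfaces of finite area, see \cite{Kai}. We include a direct proof.

\begin{lem}\label{l:plane}
For Lebesgue almost every $w\in\R^2$, there is a compact subset of $\R^2\setminus\{0\}$ that contains $Aw$ for infinitely many $A\in\Gamma$.
\end{lem}

\begin{proof}
We first show that, for almost every $w=(w_1,w_2)$, some disk centered at the origin contains $Aw$ for infinitely many $A\in\Gamma$. We may assume that $\alpha:=w_1/w_2$ is irrational. Let $p_j/q_j$ be the convergents of its continued fraction, so that $|q_j\alpha-p_j|\leq1/q_{j+1}$. For $j$ even, the matrices
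\[
D_j:=\begin{pmatrix}q_{j+1}&-p_{j+1}\\ q_j&-p_j\end{pmatrix}
\]
belong to $\SL_2(\Z)$ and satisfy
\begin{align}\label{e:Dirichlet}
D_jw\to0,\qquad \sup_j\|D_j^{-1}\|\,|D_jw|<\infty.
\end{align}
Since $\Gamma_0$ has finite index, we can pass to a subsequence and multiply on the left by a fixed matrix, in such a way that $D_j\in\Gamma_0$ and~\eqref{e:Dirichlet} still holds. The elements $C_j:=D_j^{-1}CD_j$ belong to the normal subgroup $\Gamma$, and the sequence $C_jw$ is bounded.

Suppose that $C_j=C_m$ for some $m$ and infinitely many $j$. For these $j$, the matrix $D_jD_m^{-1}$ commutes with $C$. It is therefore diagonal in an eigenbasis of $C$, and preserves the product of the two coordinates in this basis. Since $D_jD_m^{-1}(D_mw)\to0$, the vector $D_mw$ must be an eigenvector of $C$. Hence, if $w$ lies outside a countable union of lines, infinitely many of the $C_j$ are distinct. This proves our first assertion.

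Now set $K_k:=\{1/k\leq|w|\leq k\}$ and $\nu_k(w):=\#\{A\in\Gamma\,|\,Aw\in K_k\}$. The functions $\nu_k$ are $\Gamma$-invariant. It is enough to prove that each set
\[
Z:=\{w\in K_k\,|\,\nu_k(w)\leq m\},\qquad k,m\geq1,
\]
is null. For any $w'\in\R^2$, at most $m$ elements $A\in\Gamma$ satisfy $A^{-1}w'\in Z$. Since $\Gamma$ preserves the area, for every disk $D$ we have
\[
\int_Z\#\{A\in\Gamma\,|\,Aw\in D\}\,\diff w
=\int_D\#\{A\in\Gamma\,|\,A^{-1}w'\in Z\}\,\diff w'
\leq m\,\mathrm{area}(D).
\]
Thus, for almost every $w\in Z$, each disk contains $Aw$ for only finitely many $A\in\Gamma$. By the first assertion, $Z$ is null.
\end{proof}

\section{Proofs of the Theorems}

\subsection{Proof of Theorem~\ref{t:bounded}}

Let $g_N$ be a real-analytic metric on $N$, and set $c(r):=1/\cosh r$. We denote by $(r,x)$ the coordinates of the factor $\R^2$, and equip $M$ with the real-analytic metric
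\[
g=\diff r^2+a(r)^2\big(\diff x^2+\diff y^2+g_N\big)+c(r)^2(\diff z-x\,\diff y)^2.
\]
It has the form~\eqref{e:Heisenberg}, with $B=\R\times N$.

Since $g\geq\diff r^2+\diff x^2$, the proper map $(r,x):M\to\R^2$ is $1$-Lipschitz, and $g$ is complete. The volume density is $a^{2+\dim N}c$, which is independent of $x$ and integrable in $r$. A ball of radius $R$ has an $x$-range of length at most $2R$, so its volume is at most a constant times $R$.

To bound the curvature, we use the orthonormal frames
\[
\partial_r,\qquad a^{-1}\partial_x,\qquad a^{-1}(\partial_y+x\,\partial_z),\qquad c^{-1}\partial_z,\qquad a^{-1}f_i,
\]
where $(f_i)$ ranges over finitely many local orthonormal frames of $N$. Up to sign, the structure functions are $a'/a$, $c'/c$, $c/a^2$, and those of $(f_i)$ divided by $a$. They are bounded together with their derivatives, and hence the sectional curvature is bounded.

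The momentum $p_z$ is linear and non-trivial on each tangent space, so $\{p_z=0\}$ is a closed hypersurface of $SM$. It is invariant by~\eqref{e:EL}. A geodesic in this hypersurface satisfies~\eqref{e:height2} with $V=p_z^2/c^2=0$. By Lemma~\ref{l:escape} it is unbounded, and in particular not closed.

A geodesic with $p_z\neq0$ is not closed by Lemma~\ref{l:Heisenberg}. Moreover, by~\eqref{e:confinement}, it satisfies
\[
\cosh r\leq\frac1{|p_z|},\qquad |x|\leq\frac{3+|p_y|}{|p_z|},
\]
and so it is bounded. This proves (i) and (ii). The last assertion follows from Lemma~\ref{l:Hopf}. \qed

\subsection{Proof of Theorem~\ref{t:open}}

Let $k:=\dim Q-2\geq1$, and let $D_\rho\subset\R^k$ be the closed ball of radius $\rho$, with coordinate $s$. We fix an embedding $\T^2\times D_3\subset Q$, for instance as a tubular neighborhood of a standard torus in a chart. We also fix a complete metric $g_Q$ on $Q$, and a smooth function $\chi:Q\to[0,1]$ that is equal to $1$ on $\T^2\times D_{5/2}$ and is supported in the interior of $\T^2\times D_3$.

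We first define the size $c(r,s)$ of the $z$-direction. It will have a peak inside the box
\[
W:=[0,1]\times D_1,
\]
and will be very small below $W$ and on its sides. Let $\psi\geq0$ be a smooth function on $\R\times D_3$, supported in the interior of $W$, with $\psi(\tfrac12,0)=2$. We set
\[
\kappa:=\min_{[0,1]}\frac{a'}{a}>0,\qquad
\lambda:=\max_W\frac{|1+\partial_r\psi|}{1+r+\psi},
\]
and fix $\epsilon>0$ such that
\[
\epsilon^2<\frac{\kappa}{\kappa+\lambda}.
\]
Next, we choose smooth functions $m:\R\to(0,\infty)$ and $\beta:D_3\to(0,1]$ such that:
\begin{itemize}
\item $m'>0$ everywhere, $m(r)=1+r$ on $[0,1]$, and $m(-1)\leq\epsilon$;
\item $\beta=1$ on $D_1$, and $\beta=\epsilon/2$ on $\partial D_2$.
\end{itemize}
The function $c(r,s):=m(r)\beta(s)+\psi(r,s)$ has the following properties.
\begin{itemize}
\item[(c1)] $\partial_rc>0$ outside $W$.
\item[(c2)] $c\geq1$ and $|\partial_rc|/c\leq\lambda$ on $W$.
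\item[(c3)] $c\leq\epsilon$ if $r=-1$, and also if $|s|=2$ and $r\leq1$.
\item[(c4)] $c\leq2$ on $\partial W$, while $c(\tfrac12,0)>2$.
\end{itemize}

We denote by $(r,x)$ the coordinates of the factor $\R^2$, and equip $M=Q\times\R^2$ with the metric $g=\diff r^2+g_r$, where
\begin{align*}
g_r:={}&\chi\,\Big(a(r)^2\big(\diff x^2+\diff y^2+|\diff s|^2\big)+c(r,s)^2(\diff z-x\,\diff y)^2\Big)\\
&+(1-\chi)\,a(r)^2\big(\diff x^2+g_Q\big).
\end{align*}
Since $g\geq\diff r^2+\diff x^2$, a curve of finite length stays in a region where $r$ and $x$ are bounded. On such a region, $g$ dominates a positive multiple of the complete metric $\diff r^2+\diff x^2+g_Q$. Hence $g$ is complete.

We consider two subsets of the tube $\T^2\times D_3\times\R^2$:
\[
\mathcal W:=\{(r,s)\in W\}\ \subset\ \mathcal U:=\{r>-1,\ |s|<2\}.
\]
On a neighborhood of the closure of $\mathcal U$ we have $\chi=1$. There, the metric has the form~\eqref{e:Heisenberg} with $g_B=\diff r^2+a^2|\diff s|^2$, and~\eqref{e:height2} holds with $V=p_z^2/c^2$.

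\begin{claim}\label{c:confined}
Every closed geodesic of $g$ is contained in $\mathcal U$ and has $p_z\neq0$.
\end{claim}

\begin{proof}
Let $t_0$ be a time at which the height of a closed geodesic $\gamma$ is maximal, so that $\dot r(t_0)=0$ and $\ddot r(t_0)\leq0$. By (c1), the tensor $\partial_rg_r$ is positive definite at all points of $M\setminus\mathcal W$. Equation~\eqref{e:height} then implies $\gamma(t_0)\in\mathcal W$. In particular, $r\leq1$ along the whole of $\gamma$.

By~\eqref{e:height2} and (c2), at time $t_0$ we have
\[
0\geq\ddot r\geq\kappa(1-V)-\lambda V,
\]
and therefore
\[
p_z^2=c^2V\geq\frac{\kappa}{\kappa+\lambda}>\epsilon^2.
\]
As long as $\gamma$ stays in the closure of $\mathcal U$, the momentum $p_z$ is constant, and~\eqref{e:confinement} gives $c\geq|p_z|>\epsilon$. By (c3), $\gamma$ cannot reach $\partial\mathcal U\cap\{r\leq1\}$. Hence it never leaves $\mathcal U$.
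\end{proof}

Claim~\ref{c:confined} and Lemma~\ref{l:Heisenberg} imply that $g$ has no closed geodesic.

Finally, consider the unit vectors that are based in the interior of $\mathcal W$ and satisfy $|p_z|>2$. They form an open subset of $SM$, which is non-empty by (c4). By (c4) and~\eqref{e:confinement}, the corresponding geodesics never reach $\partial\mathcal W$, and satisfy $|x|\leq(3+|p_y|)/2$. Hence they are bounded. \qed

\subsection{Proof of Theorem~\ref{t:cover}}

For each $\tau=\xi+i\eta\in\Hy$, we consider the Euclidean norm on $\R^2$ given by
\[
|u|_\tau^2:=\frac{|u_1-\tau u_2|^2}{\eta}=\frac{(u_1-\xi u_2)^2}{\eta}+\eta\,u_2^2 .
\]
It has determinant one, and satisfies $|Au|_{A\tau}=|u|_\tau$ for all $A\in\SL_2(\R)$. Let $(N,g_N)$ be a closed connected real-analytic Riemannian manifold of dimension $n-5$, and set again $c(r):=1/\cosh r$. We equip $X:=\R\times\Hy\times\R^2\times N$ with the real-analytic metric
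\[
g=\diff r^2+a(r)^2\big(g_{\Hy}+g_N\big)+c(r)^2\,|\diff u|_\tau^2 .
\]
The group $\SL_2(\R)\ltimes\R^2$ acts isometrically on $X$ by $(\tau,u)\mapsto(A\tau,Au+b)$. With the groups of Section~\ref{ss:group}, we define
\[
M_0:=(\Gamma_0\ltimes\Z^2)\backslash X,\qquad M:=(\Gamma\ltimes\Z^2)\backslash X.
\]
These actions are free and proper, and $M\to M_0$ is an infinite cyclic cover.

The projection $M_0\to\R\times(\Gamma_0\backslash\Hy)$ is proper and $1$-Lipschitz for the product metric, so $M_0$ is complete. The same is true of $M$ and its projection to $\R\times(\Gamma\backslash\Hy)$. The volume of $M_0$ is
\[
2\pi\,\mathrm{vol}(N)\int_\R a^{n-3}c^2\,\diff r<\infty.
\]
Consider the orthonormal frames of $X$
\[
\partial_r,\qquad \frac\eta a\,\partial_\xi,\qquad\frac\eta a\,\partial_\eta,\qquad
\frac{\sqrt\eta}{c}\,\partial_{u_1},\qquad
\frac{\partial_{u_2}+\xi\,\partial_{u_1}}{c\sqrt\eta},\qquad \frac{f_i}a,
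\]
with $(f_i)$ as in the proof of Theorem~\ref{t:bounded}. Their structure functions are constant multiples of $a'/a$, $c'/c$, $1/a$, and of those of $(f_i)$ divided by $a$. Hence the sectional curvature is bounded.

It remains to study the geodesics of $M$, which we lift to $X$. The momentum conjugate to $u$ is a constant covector, and we write it as $\det(w,\cdot)$ with $w\in\R^2$. The isometry $A\in\SL_2(\R)$ transforms $w$ into $Aw$. The geodesic Hamiltonian $H$ is given by
\[
2H=p_r^2+a^{-2}\big(\eta^2p_\xi^2+\eta^2p_\eta^2+|p_N|^2\big)+V,\qquad V=c^{-2}|w|_\tau^2,
\]
and~\eqref{e:height2} holds with this $V$.

If $w\neq0$, we can change coordinates by an element of $\SL_2(\R)$ so that $w=(1,0)$. We call such coordinates \emph{adapted} to the geodesic. The expression of $g$ is unchanged, $\Z^2$ is replaced by another lattice $L_w$, and $\Gamma_0$ by a conjugate group. In adapted coordinates we have
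\[
|w|_\tau^2=\frac1\eta,\qquad V=\frac1{c^2\eta},
\]
and Hamilton's equations give
\begin{align}\label{e:adapted}
\dot p_\xi=0,\qquad \dot\xi=\frac{\eta^2}{a^2}\,p_\xi,\qquad
\frac{\diff}{\diff t}\big(\xi p_\xi+\eta p_\eta\big)=\frac V2 .
\end{align}

We say that a geodesic is \emph{drifting} when $w\neq0$ and $p_\xi\neq0$ in adapted coordinates. The second condition means that the $\Hy$-component of the velocity is not tangent to the hyperbolic line through $\tau$ with endpoint $w_1/w_2\in\R\cup\{\infty\}$. In particular, it does not depend on the choice of adapted coordinates, and almost every geodesic is drifting.

\begin{claim}\label{c:nondrifting}
The height of a non-drifting geodesic is unbounded.
\end{claim}

\begin{proof}
If $w=0$, then $V=0$ and Lemma~\ref{l:escape} applies. Assume that $w\neq0$ and $p_\xi=0$. Since $|\eta p_\eta|\leq a<3$, the last equation in~\eqref{e:adapted} shows that $V$ is integrable along the geodesic. Moreover,
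\[
|\dot V|\leq V\big(2|c'/c|\,|\dot r|+|\dot\eta|/\eta\big)\leq3.
\]
Hence $V(t)\to0$ as $t\to+\infty$, and Lemma~\ref{l:escape} applies again.
\end{proof}

\begin{claim}\label{c:drifting}
The height of a drifting geodesic is bounded. In adapted coordinates, the function $\xi:\R\to\R$ is a diffeomorphism, and $1\leq\eta\leq3/|p_\xi|$.
\end{claim}

\begin{proof}
The identity $2H=1$ gives $\eta|p_\xi|\leq a$ and $V\leq1$. Therefore
\[
1\leq\cosh^2r\leq\eta\leq 3/|p_\xi|.
\]
By~\eqref{e:adapted}, $\dot\xi$ has constant sign and $|\dot\xi|\geq|p_\xi|/9$.
\end{proof}

We now prove that no geodesic of $M$ is bounded. By Claim~\ref{c:nondrifting}, it is enough to consider a drifting one. We distinguish two cases.

Assume first that $w$ is not proportional to an integer vector. Then $L_w$ contains no non-zero vector of the form $(v_1,0)$, and so it contains vectors $v=(v_1,v_2)$ with $v_2\neq0$ arbitrarily small. For each such $v$, Claim~\ref{c:drifting} provides a time at which $\xi=v_1/v_2$. At that time,
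\[
|v|_\tau^2=\eta\,v_2^2\leq3v_2^2/|p_\xi|.
\]
The $|\cdot|_\tau$-length of the shortest non-zero lattice vector defines a positive continuous function on $M$. We have just shown that its infimum along the geodesic is zero. Hence the geodesic is unbounded.

Assume now that $w$ is proportional to an integer vector. Then $w_1/w_2$ is fixed by a parabolic element $P\in\Gamma_0$. In adapted coordinates, $P$ acts on $\Hy$ as $\tau\mapsto\tau+b$ for some real $b\neq0$. By Claim~\ref{c:drifting}, the curve $\tau(t)$ passes within a uniformly bounded distance of each point $P^j(i)=i+jb$, $j\in\Z$. Since $h(P)\neq0$, the images of these points in $\Gamma\backslash\Hy$ are pairwise distinct. They lie in a single fiber of the cover $\Gamma\backslash\Hy\to\Gamma_0\backslash\Hy$, and therefore leave every compact set. Hence the geodesic is unbounded in this case too.

We are left to prove recurrence. On each tangent space of $X$, the vector $w$ is a surjective linear function of the velocity. Therefore, almost every geodesic is drifting and has a vector $w$ that satisfies the conclusion of Lemma~\ref{l:plane}. We fix such a geodesic, and pairwise distinct elements $B_j\in\Gamma$ such that the vectors $B_jw$ stay in a compact subset of $\R^2\setminus\{0\}$.

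The points $\tau_j:=B_j^{-1}(i)$ are pairwise distinct, and all have the same image in $\Gamma\backslash\Hy$. The numbers
\[
|w|_{\tau_j}=|B_jw|_i
\]
are bounded away from $0$ and $\infty$. In adapted coordinates, this means that the imaginary parts of the $\tau_j$ are bounded away from $0$ and $\infty$. Since $\Gamma$-orbits are closed and discrete in $\Hy$, their real parts are unbounded. By Claim~\ref{c:drifting}, there is an unbounded sequence of times $t_j$ such that the distance from $\tau(t_j)$ to $\tau_j$ is bounded. The height is bounded as well, so at the times $t_j$ the geodesic lies in a fixed compact subset of $M$. By Lemma~\ref{l:Hopf}, almost every geodesic of $M$ is recurrent. \qed

\end{document}
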